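\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Conj}[The]{Conjecture}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}}{\hfill$\Box$\par\vspace{2ex}}
\newcommand{\heading}[1]{\par\vspace{2ex}\noindent{\it #1}\par\vspace{2ex}}
\begin{document}

\begin{center}
{\Large\bf The Pseudo-effective Cone at a Deformation Limit\\[1mm]
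of Class $\cC$ Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Consider a holomorphic family of compact complex manifolds over a disc whose fibres are of Fujiki {\it class} $\cC$ away from the origin. With no assumption on the limit fibre, we prove that the Hodge decomposition in degree two extends across the origin, and that parallel transport sends the pseudo-effective cone of a very general fibre into that of the limit fibre without decreasing volumes. In particular, the limit fibre carries a closed positive $(1,1)$-current of positive Monge-Amp\`ere mass. The conjectured deformation closedness of the {\it class} $\cC$ is thereby reduced to a conjecture of Boucksom about a single manifold. We prove closedness when the general fibre has algebraic dimension at least one less than its dimension, and when the limit fibre has the bounded mass property. The main ingredient is a differential inequality on the base which compares the mass of a positive class with its volume.}

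\vspace{1ex}

\noindent Mathematics subject classification (2020): 32G05, 32J27, 32U40, 14C30.

\section{Introduction}

A compact complex manifold is of Fujiki {\it class} $\cC$ if one of its modifications is K\"ahler. A smooth limit of K\"ahler manifolds need not be K\"ahler, as Hironaka showed, but it is expected to stay in this larger class.

\begin{Conj}\label{Conj:C}
Let $\pi:\cX\to\Delta$ be a holomorphic family of compact complex manifolds over a disc centred at $0$. If $X_t:=\pi^{-1}(t)$ is of class $\cC$ for all $t\neq0$, then so is $X_0$.
\end{Conj}

The programme described by Popovici and Ugarte in [PU18] splits the problem in two.

\vspace{1ex}

{\it Step} 1: {\it recognise the class $\cC$ from the supply of closed positive $(1,1)$-currents.}

\vspace{1ex}

{\it Step} 2: {\it show that this supply does not shrink when one passes from $X_t$ to $X_0$.}

\vspace{1ex}

\noindent We carry out Step 2 under the sole hypothesis of Conjecture \ref{Conj:C}.

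\heading{Some definitions}

A family is a proper holomorphic submersion with connected fibres of dimension $n\geq2$. We fix a $C^\infty$ trivialisation $\cX\simeq X\times\Delta$ and put $H:=H^2_{DR}(X,\C)$ and $H_\R:=H^2_{DR}(X,\R)$.

A compact complex manifold is {\bf sGG} if $\partial\omega^{n-1}$ is $\bar\partial$-exact for each of its Gauduchon metrics $\omega$. {\it Class} $\cC$ manifolds are sGG. By [PU18, Theorems 1.4 and 1.6], one always has
\begin{equation}\label{eqn:sGG}
h^{0,1}_{BC}\leq h^{0,1}_{\bar\partial}\qquad\mbox{and}\qquad b_1\leq2h^{0,1}_{\bar\partial},
\end{equation}
and equality in either place characterises the sGG property.

A class $\alpha\in H_\R$ is {\bf pseudo-effective} on $X_t$ if it contains a closed positive $(1,1)$-current $T$ of $X_t$. Its {\bf volume} $\vol(\alpha)$ is the supremum of $\int T_{ac}^n$ over all such $T$, where $T_{ac}$ is the absolutely continuous part of $T$ ([Bou02]). Step 1 has the following precise form, which extends [DP04, Conjecture 0.8].

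\begin{Conj}[Boucksom {[Bou02]}]\label{Conj:B}
A compact complex $n$-fold carrying a closed positive $(1,1)$-current $T$ with $\int T_{ac}^n>0$ is of class $\cC$.
\end{Conj}

A compact Hermitian manifold $(Y,\gamma)$ has the {\bf bounded mass property} if the integrals $\int_Y(\gamma+i\partial\bar\partial\varphi)^n$ are bounded as $\varphi$ ranges over the smooth functions with $\gamma+i\partial\bar\partial\varphi>0$. Every {\it class} $\cC$ manifold has this property, and Boucksom, Guedj and Lu [BGL24] proved Conjecture \ref{Conj:B} for manifolds that have it. It can fail in general [XZ26].

Finally, over an open set of {\it class} $\cC$ fibres we have a Hodge decomposition
\begin{equation}\label{eqn:Hodge}
H=H^{2,0}_t\oplus H^{1,1}_t\oplus H^{0,2}_t
\end{equation}
that varies smoothly with $t$. A real class of type $(1,1)$ moving along a path is {\bf parallel} if its derivative has no $(1,1)$-component. This is the connection used by Demailly and P\u aun in [DP04]. We call its parallel transport simply {\bf transport}.

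\heading{Earlier work}

Popovici and Ugarte proved that the pseudo-effective cone is upper-semicontinuous in families of sGG manifolds [PU18, Theorems 1.9 and 5.9]. Two things are missing for an application to Conjecture \ref{Conj:C}. First, $X_0$ has to be assumed sGG, and this property is not deformation closed [PU18, Proposition 7.2]. Second, semicontinuity only concerns classes that converge. When $h^{2,0}\neq0$, the decomposition (\ref{eqn:Hodge}) might degenerate as $t\to0$ and all the classes of volume $1$ might escape to infinity. The limit cone would then contain no class of positive volume, even if $X_0$ were sGG.

The second difficulty disappears when a fixed class of positive volume remains of type $(1,1)$. Limits of Moishezon manifolds are Moishezon by Rao [Rao24], who builds on work of Popovici [Pop13] and Barlet [Bar15]; see also [Pop19]. For K\"ahler fibres, Li [Li24] proved Conjecture \ref{Conj:C} when $\pi$ is a K\"ahler morphism near some $t\neq0$ and $X_0$ has the bounded mass property.

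For moving classes, the results we know of concern K\"ahler fibres with $c_1=0$. In that case Li [Li26] extended (\ref{eqn:Hodge}) across $0$ and proved the conjecture, while Liu and Shen [LS26] showed that a single such fibre suffices. Both proofs go through the Beauville-Bogomolov decomposition and the periods of its factors.

\heading{Statement of the results}

$(1)$\, We first show that the Hodge decomposition never degenerates.

\begin{The}\label{The:Hodge}
Suppose that $X_t$ is of class $\cC$ for all $t\neq0$. Then the three summands in (\ref{eqn:Hodge}) extend to $C^\infty$ subbundles of $\Delta\times H$, and their sum is still direct at $t=0$.
\end{The}

Transport is therefore defined along every path in $\Delta$. It gives the comparison of cones required by Step 2. This is our main result.

\begin{The}\label{The:main}
Suppose that $X_t$ is of class $\cC$ for all $t\neq0$. There is a countable set $\Sigma\subset\Delta$ containing $0$ with the following property. Let $t\notin\Sigma$, let $\alpha$ be a pseudo-effective class on $X_t$ and let $\alpha_0$ be its transport along any path from $t$ to $0$.

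Then, for every smooth volume form $\nu>0$ of total mass $1$, the class $\alpha_0$ contains a closed positive $(1,1)$-current $T$ on $X_0$ such that
$$T_{ac}^n\geq\vol(\alpha)\,\nu\qquad\mbox{almost everywhere.}$$
In particular, $X_0$ carries a closed positive $(1,1)$-current with $\int T_{ac}^n>0$.
\end{The}

$(2)$\, For the applications to Conjecture \ref{Conj:C}, fewer {\it class} $\cC$ fibres are needed. The hypothesis of the next theorem holds, for example, as soon as one fibre is K\"ahler.

\begin{The}\label{The:classC}
Suppose that uncountably many fibres of $\pi$ are of class $\cC$. Then {\bf all} the fibres are of class $\cC$ in each of the following cases:

\vspace{1ex}

\noindent$(i)$\, uncountably many fibres have algebraic dimension at least $n-1$;

\noindent$(ii)$\, every fibre has the bounded mass property;

\noindent$(iii)$\, Conjecture \ref{Conj:B} holds in dimension $n$.
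\end{The}

Case $(i)$ goes one step beyond the Moishezon case of [Rao24]. In the setting of Conjecture \ref{Conj:C}, case $(ii)$ is a condition on $X_0$ alone, so it removes the K\"ahler hypotheses on the morphism and on the fibres from [Li24]. Case $(iii)$ shows that Conjecture \ref{Conj:B} implies Conjecture \ref{Conj:C}. We do not prove Conjecture \ref{Conj:B}, so Conjecture \ref{Conj:C} remains open in general.

Say that a closed real $2$-form {\bf tames} a complex manifold if its $(1,1)$-component is positive definite.

\begin{Cor}\label{Cor:tamed}
If $X_t$ is of class $\cC$ for all $t\neq0$, then $X_0$ is K\"ahler if and only if it admits a taming form. If every fibre of a family over $\Delta$ admits a taming form and one fibre is K\"ahler, then all the fibres are K\"ahler.
\end{Cor}

The proof of Theorem \ref{The:Hodge} runs as follows. In section \ref{section:mass} we show that the mass of a positive current on $X_t$ is comparable to the real part of a linear form in its class which is {\it meromorphic} in $t$. In section \ref{section:nef} we correct transport at second order so that the moving class becomes harmonic at a given point. The correction preserves positivity and increases the volume. In section \ref{section:limit} we see that this gain, which is quadratic in the velocity of the class, outweighs the Laplacian of the mass, which is linear in it. The least ratio of the mass to a power of the volume is then almost superharmonic. It cannot grow like a negative power of $|t|$, as it would if (\ref{eqn:Hodge}) degenerated.

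\vspace{2ex}

\noindent{\bf Notation.} We fix a Riemannian metric on $X$, norms $|\cdot|$ on its cohomology and a volume form $\nu$ as in Theorem \ref{The:main}. The mass of a current $S$ of order zero is $\|S\|$ and, when $S$ is closed, its De Rham class is $\{S\}$. For $v\geq0$, we let $\cE_t(v)\subset H_\R$ be the set of classes containing a closed positive $(1,1)$-current $T$ on $X_t$ with $T_{ac}^n\geq v\nu$. The letters $c,C$ stand for positive constants independent of $t$.

Paths are piecewise $C^1$. Approximating a path means approximating it uniformly and its derivative in $L^1$. Transport is continuous for this topology. A path can be approximated by paths with the same endpoints that otherwise avoid a given countable union of proper analytic subsets.

\section{Masses of positive currents near the limit fibre}\label{section:mass}

In this section we only assume that {\it at least one fibre of $\pi$ is sGG}. By (\ref{eqn:sGG}) and Grauert's semicontinuity theorem, the set $P\subset\Delta$ of points whose fibre is not sGG is then closed and discrete.

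We start with a standard compactness statement (cf. [Bou02, \S4] and [Pop13]).

\begin{Lem}\label{Lem:compact}
Let $t_k\to t$ and let $T_k$ be closed positive $(1,1)$-currents on $X_{t_k}$ such that $\{T_k\}\to\alpha$ and $(T_k)_{ac}^n\geq v_k\nu$, where $v_k\to v$. If the masses $\|T_k\|$ are bounded, then $\alpha\in\cE_t(v)$. They are bounded whenever $X_t$ is sGG.
\end{Lem}

\begin{pf}
A weak limit $T$ of a subsequence is a closed positive $(1,1)$-current on $X_t$ in the class $\alpha$. For any smooth family $g$ of Hermitian metrics on the fibres, the arithmetic-geometric mean inequality gives $T_k\wedge g^{n-1}\geq(v_k\nu/g^n)^{1/n}g^n$. This inequality of measures passes to $T$, hence to $T_{ac}$. Letting $g$ run through a countable dense set and optimising at each point, we get $T_{ac}^n\geq v\nu$.

If $X_t$ is sGG, take a Gauduchon metric $\omega$ on it and write $\partial\omega^{n-1}=-\bar\partial\zeta$. The real form $\Omega=\zeta+\omega^{n-1}+\bar\zeta$ is closed and its $(n-1,n-1)$-component is uniformly positive on the nearby fibres. Thus $\|T_k\|\leq C\int T_k\wedge\Omega$, and the last integral depends only on $\{T_k\}$.
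\end{pf}

When $X_0$ is not known to be sGG, Rao and Li express the mass as $A(t)+\re(t^{-N}B(t))$ with $A$ and $B$ smooth ([Rao24], [Li26, \S3]). We need a version that is holomorphic in $t$ and valid for all classes at once.

\begin{Prop}\label{Prop:ell}
After shrinking $\Delta$ about $0$, there is a holomorphic map $t\mapsto\ell_t$ from $\Delta\setminus\{0\}$ to the dual of $H$, with at most a pole at $0$, such that for all $t\neq0$:

\vspace{1ex}

\noindent$(i)$\, $|\ell_t(\{S\})|\leq C\|S\|$ for every closed $2$-current $S$ of order zero with no $(0,2)$-component on $X_t$;

\vspace{1ex}

\noindent$(ii)$\, $\|T\|\leq C\re\ell_t(\{T\})$ for every closed positive $(1,1)$-current $T$ on $X_t$.
\end{Prop}

\begin{pf}
Let $\omega_0$ be a Gauduchon metric on $X_0$ and let $\Omega:=\omega_0^{n-1}$, viewed as a fixed real form on $X$. A form $\Gamma$ of type $(n+1,k)$ on $\cX$ can be written $\Gamma'\wedge dt$. We denote by $\Gamma_t$ the $(n,k)$-form $\Gamma'|_{X_t}$.

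\vspace{1ex}

$(a)$\, We claim that, near $X_0$, there are smooth forms $\Gamma$ and $\Xi$ of types $(n+1,n-1)$ and $(n+1,n-2)$ and an integer $N\geq0$ such that
\begin{equation}\label{eqn:torsion}
d\Xi=t^N\Gamma\qquad\mbox{and}\qquad\Gamma_0=\partial\Omega.
\end{equation}
Let $M$ be the stalk of $R^{n-1}\pi_\star K_\cX$ at $0$. By Serre duality and (\ref{eqn:sGG}), it has rank $q:=b_1/2$. Since $h^{n,n}(X_t)=1$ for all $t$, the sheaf $R^n\pi_\star K_\cX$ is locally free. The long exact sequence of multiplication by $t$ then gives $M/tM\simeq H^{n,n-1}_{\bar\partial}(X_0)$. The image $I$ of the torsion of $M$ in this space therefore has codimension $q$.

Let $J\subset H^{n,n-1}_{\bar\partial}(X_0)$ be the annihilator of the $d$-closed $(0,1)$-forms. These forms inject into $H^{0,1}_{\bar\partial}(X_0)$ by [PU18, Theorem 2.1]. Hence $J$ has codimension $h^{0,1}_{BC}(X_0)$, which is at least $q$ by (\ref{eqn:sGG}) and the upper-semicontinuity of the Bott-Chern numbers.

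If $\Gamma$ represents a torsion element of $M$, then $t^N\Gamma=\bar\partial\Xi=d\Xi$ for some $N$ and $\Xi$. So $\Gamma_t$ is $d$-exact for $t\neq0$ and, by continuity of its class, for $t=0$. Thus $I\subset J$, and comparing codimensions gives $I=J$. By Stokes' theorem, the class of $\partial\Omega$ lies in $J$. We can therefore choose $\Gamma$ with $\partial\Omega-\Gamma_0$ $\bar\partial$-exact. Replacing $(\Gamma,\Xi)$ with $(\Gamma+\bar\partial\Lambda,\Xi+t^N\Lambda)$ for a suitable smooth $\Lambda$, we get (\ref{eqn:torsion}).

\vspace{1ex}

$(b)$\, For $a\in H$, let $\zeta_a$ be its harmonic representative on the Riemannian manifold $X$. Put
$$\lambda_t(a):=\int_X\zeta_a\wedge\Omega-2t^{-N}\int_X\zeta_a\wedge\Xi_t,\qquad t\neq0.$$
Let $S$ be as in $(i)$ and let $a=\{S\}$. If $G$ is the Green operator of $X$, then $S=\zeta_a+dw$ with $w=d^\star GS$, and $|a|+\|w\|_{L^1}\leq C\|S\|$. Since $S\wedge\Xi_t=0$ for bidegree reasons,
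$$t^N\int_Xw\wedge\Gamma_t=\int_Xdw\wedge\Xi_t=-\int_X\zeta_a\wedge\Xi_t.$$
Consequently
$$\lambda_t(a)=\int_X\zeta_a\wedge\Omega+2\int_Xw\wedge\Gamma_t,$$
so $\lambda_t$ satisfies $(i)$. If $S=T$ is positive, then $w$ is real. As $d\Omega=\Gamma_0+\overline{\Gamma_0}$ and $\Gamma_t-\Gamma_0=O(|t|)$, we get
$$\re\lambda_t(\{T\})=\int_XT\wedge\Omega+O(|t|\,\|T\|).$$
For small $t$ we have $\int_XT\wedge\Omega\geq c\|T\|$, so $\lambda_t$ satisfies $(ii)$ as well.

\vspace{1ex}

$(c)$\, Pull $\zeta_a$ back to a closed form on $\cX$. Integration along the fibres gives
$$d\bigg(\Big(\int_X\zeta_a\wedge\Xi_t\Big)\,dt\bigg)=\pi_\star(\zeta_a\wedge d\Xi)=t^N\pi_\star(\zeta_a\wedge\Gamma).$$
Hence $\partial\lambda_t/\partial\bar t$ extends smoothly across $0$. Choose a smooth solution $r_t$ of $\partial r_t/\partial\bar t=\partial\lambda_t/\partial\bar t$ near $0$ with $r_0=0$. Then $\ell_t:=\lambda_t-r_t$ is holomorphic for $t\neq0$ and is $O(|t|^{-N})$. Since $|r_t(\{S\})|\leq C|t|\,\|S\|$, properties $(i)$ and $(ii)$ persist on a smaller disc.
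\end{pf}

We deduce a semicontinuity statement in which $X_0$ need not be sGG. Averaging over circles is a form of the phase estimate of [Rao24] and [Li24]; for $\partial\bar\partial$-fibres, the resulting mass bound is [LS26, Lemma 1.3].

\begin{Cor}\label{Cor:usc}
Let $a:\Delta\to H_\R$ be smooth and let $v\geq0$. If $a(t)\in\cE_t(v)$ for all $t\neq0$, then $a(0)\in\cE_0(v)$.
\end{Cor}

\begin{pf}
Write $\ell_t=\sum_{l\geq-N}\ell^{(l)}t^l$. The mean of $t^j\bar t^k\ell_t$ over the circle $|t|=\rho$ is $\rho^{2k}\ell^{(k-j)}$. Expanding $a$ at $0$ with remainder $O(|t|^N)$, we see that the mean of $\ell_t(a(t))$ stays bounded as $\rho\to0$. So $\re\ell_{t_k}(a(t_k))\leq C$ for some sequence $t_k\to0$. Now apply Proposition \ref{Prop:ell}$(ii)$ and Lemma \ref{Lem:compact}.
\end{pf}

\section{Nef classes on modifications under deformations}\label{section:nef}

The fibres need not be K\"ahler, so we have to move their K\"ahler modifications along with them.

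\subsection{Families of blow-ups}

An {\it iterated blow-up} is a finite composition of blow-ups with smooth centres. By Hironaka's theorems (see [Hir75]), the indeterminacies of a bimeromorphic map of compact manifolds can be removed by an iterated blow-up, and every {\it class} $\cC$ manifold has a K\"ahler iterated blow-up.

For a proper map $\cZ\to B$, we denote by $\mathrm{Cyc}(\cZ/B)$ the Barlet space of non-zero effective cycles contained in the fibres. We use three standard facts ([Bar75], [Fuj78], [Fuj79]). This space has countably many irreducible components. The integral of a closed form is locally constant on it. A closed set of cycles of bounded volume contained in a fixed compact set is compact (Bishop's theorem).

\begin{Lem}\label{Lem:towers}
Let $\cY\to D$ be a family over a disc. There are countably many {\bf systems}, each consisting of an irreducible reduced space $\overline B$, a holomorphic map $p:\overline B\to D$, a smooth dense Zariski open set $B\subset\overline B$ and a proper map $\cZ\to\cY\times_D\overline B$, such that:

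\vspace{1ex}

\noindent$(i)$\, over $B$, the space $\cZ$ is a smooth family of iterated blow-ups $Z_b\to Y_{p(b)}$;

\noindent$(ii)$\, every iterated blow-up of every fibre of $\cY$ occurs in this way;

\noindent$(iii)$\, if a closed $2$-form on $\cY$ tames all the fibres, then every $p$ is proper and the irreducible components of $\mathrm{Cyc}(\cZ/\overline B)$ are proper over $\overline B$.
\end{Lem}

\begin{pf}
We use induction on the number of blow-ups, starting from the trivial system $B=\overline B=D$, $\cZ=\cY$. Given a system, let $S$ be an irreducible component of $\mathrm{Cyc}(\cZ/\overline B)$. Discard it if it lies over $\overline B\setminus B$ or if its cycles have dimension at least $n$. Otherwise, let $W\subset\cZ\times_{\overline B}S$ be the reduced support of the universal cycle.

By generic flatness, there is a smooth dense Zariski open set $S^\circ\subset S$, lying over $B$, over which $W$ is flat with reduced fibres that are either all smooth or all singular. In the smooth case, $S$, $S^\circ$ and the blow-up of $\cZ\times_{\overline B}S$ along $W$ form a new system. In both cases, repeat the procedure with the irreducible components of $S\setminus S^\circ$. As dimensions drop, every possible centre in every $Z_b$ is reached. This proves $(i)$ and $(ii)$.

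For $(iii)$, we show inductively that $p$ is proper and that, for every compact set $D'\subset D$, some closed form $\Phi$ on $\cZ$ tames the fibres of $\cZ\to\overline B$ lying over $D'$. Assume this for one system. For a $d$-dimensional cycle $Y$ in such a fibre,
\begin{equation}\label{eqn:tame}
\int_Y\Phi^d=\sum_j\frac{d!}{j!\,j!\,(d-2j)!}\int_Y(\Phi^{1,1})^{d-2j}\wedge(\Phi^{2,0}\wedge\overline{\Phi^{2,0}})^j\geq\int_Y(\Phi^{1,1})^d.
\end{equation}
By Bishop's theorem, the components of $\mathrm{Cyc}(\cZ/\overline B)$ are proper over $D$, hence over $\overline B$. So the next systems have proper $p$. Their taming forms are obtained by pulling $\Phi$ back and adding a small multiple of a relatively positive curvature form of the line bundle $\cO(1)$ of the blow-up.
\end{pf}

A holomorphic function on a connected manifold has countably many critical values. (The value of a constant function counts as critical.) This gives local K\"ahler models, as in the proof of [LS26, Theorem 2].

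\begin{Lem}\label{Lem:local}
For any family $\pi:\cX\to\Delta$ there is a countable set $\Sigma_0\subset\Delta$ with the following property. If $t\notin\Sigma_0$ and $X_t$ is of class $\cC$, then over some disc $D\ni t$ there is a family $\cY\to D$ of K\"ahler iterated blow-ups of the fibres of $\pi$, and a closed $2$-form on $\cY$ tames all its fibres.
\end{Lem}

\begin{pf}
Apply Lemma \ref{Lem:towers} to $\pi$ and let $\Sigma_0$ be the set of critical values of all the maps $p|_B$. A K\"ahler iterated blow-up of $X_t$ is some $Z_b$. Pull $\cZ$ back by a local section of $p$ through $b$. The nearby fibres are K\"ahler by Kodaira-Spencer stability. They are tamed by a K\"ahler form of $Z_b$, extended by means of a $C^\infty$ trivialisation.
\end{pf}

For the rest of this section, {\it $U\subset\Delta$ is a non-empty connected open set over which the fibres are of class $\cC$}. Cover $U\setminus\Sigma_0$ by countably many discs $D_i\subset U$ carrying families $\cY_i$ as in Lemma \ref{Lem:local}, and apply Lemma \ref{Lem:towers} to each $\cY_i$. In the resulting systems every $Z_b$, $b\in B$, is K\"ahler and comes with a modification $\mu:Z_b\to X_{p(b)}$. Choose desingularisations $\widehat B\to\overline B$ that are isomorphisms over $B$.

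Call $b\in B$ {\bf general} if the class of any subvariety of $Z_b$, continued flatly along any path in $B$, remains the class of an effective cycle. The other points lie in a countable union of proper analytic subsets, namely the images of the components of the cycle space that do not map onto $B$. Indeed, if a component maps onto $B$, then each irreducible component of its pullback to the universal cover of $B$ is proper and surjective over that cover, and the class of its cycles is constant.

Let $\Sigma$ be the countable set made up of $\Sigma_0$, the critical values of all the maps $\widehat B\to D_i$, and the non-general points of the trivial systems $B=D_i$.

\subsection{Transport and its second-order correction}

Over $U$, the spaces $F^2_t=H^{2,0}_t$ and $F^1_t=H^{2,0}_t\oplus H^{1,1}_t$ form holomorphic subbundles, and $\partial/\partial t$ maps sections of $F^2$ to sections of $F^1$ (Griffiths transversality).

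Let $t_1\in U$ and let $\alpha\in H^{1,1}_{t_1}$ be real. For $t$ near $t_1$, let $a(t)$ be the transport of $\alpha$ along the segment $[t_1,t]$. It is smooth in $t$. Put
\begin{equation}\label{eqn:A}
\sigma_{t_1}(\alpha):=\frac{\partial a}{\partial\bar t}(t_1),\qquad A_{t_1}\alpha:=-\frac{\partial^2a}{\partial t\,\partial\bar t}(t_1).
\end{equation}
Both are linear in $\alpha$ and smooth in $t_1$.

\begin{Lem}\label{Lem:types}
The class $\sigma_{t_1}(\alpha)$ is of type $(2,0)$, and $A_{t_1}\alpha$ is real of type $(1,1)$.
\end{Lem}

\begin{pf}
Since $F^1$ is holomorphic, $\partial a/\partial\bar t=x+y$ with $x(t)\in F^2_t$ and $y(t)\in H^{1,1}_t$. As $a$ is parallel along every ray from $t_1$, we have $y(t_1)=0$. This proves the first claim and shows that $\partial y/\partial t(t_1)\in H^{1,1}_{t_1}$. By transversality, $\partial x/\partial t\in F^1$. So $A_{t_1}\alpha$ is a real element of $F^1_{t_1}$.
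\end{pf}

Consider a system with $p$ non-constant. A real $(1,1)$-class on $Z_b$ can be written uniquely as
$$\beta=\mu^\star\alpha-\eta,\qquad\alpha=\mu_\star\beta,\quad\mu_\star\eta=0.$$
The kernel of $\mu_\star$ in degree $2$ is a local system on $B$. It is of type $(1,1)$ because $\mu_\star$ is an isomorphism on $H^{2,0}$. We transport $\beta$ along a path in $B$ by transporting $\alpha$ along the projected path and continuing $\eta$ flatly. We also put
$$\alpha_\tau:=\exp(\tau A_{p(b)})\,\alpha,\qquad\beta_\tau:=\mu^\star\alpha_\tau-\eta,\qquad\tau\geq0.$$

We shall use the theorem of Demailly and P\u aun [DP04, Theorem 0.1]: {\it the K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of real $(1,1)$-classes $\beta$ such that $\int_Y\beta^{\dim Y}>0$ for every irreducible subvariety $Y$.} Part $(i)$ of the next lemma is their deformation argument [DP04, \S5].

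\begin{Lem}\label{Lem:nef}
Let $\beta$ be a nef class on $Z_b$.

\vspace{1ex}

\noindent$(i)$\, The transport of $\beta$ along a path ending at a general point is nef and has the same top self-intersection.

\vspace{1ex}

\noindent$(ii)$\, If $b$ is general, then $\beta_\tau$ is nef for all $\tau\geq0$. For every $d$-dimensional subvariety $Y\subset Z_b$, and with $\sigma=\sigma_{p(b)}(\alpha_\tau)$, we have
\begin{equation}\label{eqn:gain}
\frac{d}{d\tau}\int_Y\beta_\tau^d=d(d-1)\int_Y\beta_\tau^{d-2}\,\mu^\star(\sigma\,\bar\sigma).
\end{equation}
\end{Lem}

\begin{pf}
By continuity, we may assume that $\beta$ is K\"ahler. The derivative of a transported class has type $(2,0)+(0,2)$. Hence the intersection numbers of transported classes with a flat class that remains the class of a cycle are constant.

$(i)$\, By approximation, we may assume that all points of the path but the first are general. Being K\"ahler is an open condition along the path. Suppose that it fails for the first time at $b'$, and take a K\"ahler class $\kappa$ on $Z_{b'}$. Shortly before $b'$, the transports of $\beta$ and $\kappa$ are both K\"ahler. Since $b'$ is general, it follows that $\int_Y(\beta+x\kappa)^{\dim Y}>0$ on $Z_{b'}$ for all $Y$ and all $x\geq0$. As $\beta+x\kappa$ is K\"ahler for large $x$, the Demailly-P\u aun theorem shows that $\beta$ is K\"ahler at $b'$, a contradiction.

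$(ii)$\, Let $a(t)$ be the radial transport of $\alpha_\tau$ from $t_1=p(b)$. Since $p$ is open and $b$ is general, the function $t\mapsto\int_Y(\mu^\star a(t)-\eta)^d$ has zero radial derivative near $t_1$, so it is constant there. Applying $\partial^2/\partial t\,\partial\bar t$ at $t_1$ gives
$$d\int_Y\beta_\tau^{d-1}\,\mu^\star(A_{t_1}\alpha_\tau)=d(d-1)\int_Y\beta_\tau^{d-2}\,\mu^\star(\sigma\,\bar\sigma),$$
which is (\ref{eqn:gain}). Since $\sigma$ is the class of a holomorphic $2$-form, the right-hand side is non-negative as long as $\beta_\tau$ is K\"ahler. At a first time when $\beta_\tau$ left the K\"ahler cone, it would thus be nef with all the numbers $\int_Y\beta_\tau^d$ positive. The Demailly-P\u aun theorem rules this out.
\end{pf}

We now push these classes down to $X$. The modification changes from one disc $D_i$ to the next, but the direct images of the powers of $\eta$ do not.

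\begin{Def}\label{Def:N}
Fix a K\"ahler class $\mu^\star\alpha-\eta$ on a modification of a fibre over $U\setminus\Sigma$, and put $s_j:=\mu_\star(\eta^j)\in H^{2j}_{DR}(X,\R)$ for $0\leq j\leq n$.

Let $\cN^\circ$ be the set of pairs $(t,\mu_\star\beta)$, where $t\in U\setminus\Sigma$ and $\beta$ is a nef class, on any K\"ahler modification $\mu:Z\to X_t$, that yields the same classes $s_j$. Let $\cN$ be the closure of $\cN^\circ$ in $U\times H_\R$.
\end{Def}

For $\beta$ as in this definition and $\alpha=\mu_\star\beta$, the projection formula gives $\mu_\star(\beta^k)=\xi_k(\alpha)$, where $\xi_k$ is the fixed polynomial map
$$\xi_k(\alpha):=\sum_{j=0}^k(-1)^j\binom kj\alpha^{k-j}s_j.$$
We put
$$v(\alpha):=\int_X\xi_n(\alpha),\qquad Q_\alpha(\sigma):=\int_X\xi_{n-2}(\alpha)\,\sigma\,\bar\sigma.$$
By continuity, for $(t,\alpha)\in\cN$ the class $\xi_k(\alpha)$ has type $(k,k)$ on $X_t$, and $Q_\alpha\geq0$ on $H^{2,0}_t$.

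\begin{Prop}\label{Prop:N}
$(i)$\, Transport along paths in $U$ preserves $\cN$ and the function $v$ on it.

\vspace{1ex}

\noindent$(ii)$\, If $(t,\alpha)\in\cN$ and $\alpha_\tau=\exp(\tau A_t)\alpha$, then $(t,\alpha_\tau)\in\cN$ for all $\tau\geq0$ and
$$\frac{d}{d\tau}\,v(\alpha_\tau)=n(n-1)\,Q_{\alpha_\tau}(\sigma_t(\alpha_\tau)).$$

\noindent$(iii)$\, If $(t,\alpha)\in\cN$, then $\alpha\in\cE_t(v(\alpha))$.
\end{Prop}

\begin{pf}
$(i)$\, Since $\cN$ is closed and $U\setminus\bigcup D_i$ is countable, approximation and subdivision reduce us to a path in one disc $D_i$ and an initial point $(t,\mu_\star\beta)\in\cN^\circ$. Pulling $\beta$ back to a higher modification changes neither $\mu_\star\beta$ nor the $s_j$. So we may assume that $\beta$ lives on an iterated blow-up of the fibre of $\cY_i$ over $t$, that is, on some $Z_b$ with $p(b)=t$.

As $t\notin\Sigma$, it is a regular value of the proper map $\widehat B\to D_i$. This map is thus a $C^\infty$ fibre bundle over the complement of a discrete set. Perturb the path to avoid that set and lift it to $\widehat B$, starting at $b$. Then perturb the lift so that it stays in $B$ and ends at a general point not lying over $\Sigma$. By Lemma \ref{Lem:nef}$(i)$, the transported class is nef and has the same volume. The $s_j$ are unchanged because $\eta$ is flat. We have obtained points of $\cN^\circ$ arbitrarily close to the transport of $(t,\mu_\star\beta)$.

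$(ii)$\, Applied to constant paths, the above argument shows that the points of $\cN^\circ$ coming from general points $b$ are dense in $\cN$. For these, the claim is Lemma \ref{Lem:nef}$(ii)$. It extends to $\cN$ by continuity.

$(iii)$\, Let $\beta$ be a K\"ahler class on a modification $\mu:Z\to X_t$ and let $0<\varepsilon<1$. There is a smooth positive volume form on $Z$ of total mass $1$ that dominates $(1-\varepsilon)\mu^\star\nu$. By Yau's theorem [Yau78], $\beta$ contains a K\"ahler form $\omega$ with
\begin{equation}\label{eqn:Yau}
\omega^n\geq(1-\varepsilon)\Big(\int_Z\beta^n\Big)\,\mu^\star\nu.
\end{equation}
Apply Lemma \ref{Lem:compact} to the currents $\mu_\star\omega$. As the fibres over $U$ are sGG, we can let $\varepsilon\to0$, then pass to nef classes, and finally to the closure of $\cN^\circ$.
\end{pf}

\begin{Cor}\label{Cor:transport}
Let $t_1\in U\setminus\Sigma$ and let $\alpha$ be pseudo-effective on $X_{t_1}$. Its transport along any path in $U$ from $t_1$ to a point $t$ belongs to $\cE_t(\vol(\alpha))$.
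\end{Cor}

\begin{pf}
First let $E$ be an effective divisor on $X_{t_1}$, with $t_1\in D_i$. Since $t_1$ is general for the trivial system, the class of the strict transform of $E$ is effective on every fibre of $\cY_i$. So $\{E\}$ is effective on every $X_t$ with $t\in D_i$. The union of the discs is connected, and we can pass from one disc to the next through points outside $\Sigma$. With Lemma \ref{Lem:compact}, we get $\{E\}\in\cE_t(0)$ for all $t\in U$. In particular, the constant class $\{E\}$ is parallel.

Suppose now that $\vol(\alpha)>0$. We apply Boucksom's version of Fujita approximation [Bou02] on a K\"ahler modification of $X_{t_1}$. It says that, for every $\varepsilon>0$, the pullback of $\alpha$ to some further modification is the sum of a K\"ahler class $\beta$ with $\int\beta^n\geq\vol(\alpha)-\varepsilon$ and the class of an effective real divisor. Thus $\alpha=\mu_\star\beta+\{E\}$ with $E$ real and effective. Use Proposition \ref{Prop:N}$(i)$ and $(iii)$ for the set $\cN$ defined by $\beta$, add a positive current in $\{E\}$, and let $\varepsilon\to0$ by Lemma \ref{Lem:compact}.

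A pseudo-effective class of volume zero on $X_{t_1}$ is a limit of classes of positive volume, so Lemma \ref{Lem:compact} settles that case too.
\end{pf}

\section{The Hodge decomposition at the limit fibre}\label{section:limit}

We keep the open set $U$ of the previous section and prove a more precise version of Theorem \ref{The:Hodge}. We first locate the points of $\Delta$ where (\ref{eqn:Hodge}) could degenerate.

The kernel of $H\otimes\cO_\Delta\to R^2\pi_\star\cO_\cX/\mbox{torsion}$ is a holomorphic subbundle extending $F^1$ to $\Delta$. The sheaf $\pi_\star\Omega^2_{\cX/\Delta}$ is torsion-free, hence free. Let $\phi_1,\dots,\phi_r$ be a basis. These forms are linearly independent on {\it every} fibre, because a section that vanishes on $X_{t'}$ is divisible by $t-t'$. They are closed on the fibres over $U$, hence on all the fibres. Their classes $\phi_j(t)\in H$ are holomorphic in $t\in\Delta$, lie in $F^1_t$ and form a basis of $H^{2,0}_t$ when $t\in U$. Put
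$$K:=\{t\in\Delta\,\mid\,\phi_1(t),\dots,\phi_r(t)\mbox{ are linearly dependent modulo }\overline{F^1_t}\}.$$
This is a closed set disjoint from $U$. For $t\notin K$, the span $F^2_t$ of the $\phi_j(t)$ is a complement of $\overline{F^1_t}$ contained in $F^1_t$. Therefore
$$H=F^2_t\oplus(F^1_t\cap\overline{F^1_t})\oplus\overline{F^2_t}$$
is a smooth extension of (\ref{eqn:Hodge}) to $\Delta\setminus K$. Below, $\partial U$ is the boundary of $U$ in $\Delta$.

\begin{The}\label{The:boundary}
The set $\partial U\setminus K$ is dense in $\partial U$.
\end{The}

\subsection{A differential inequality}

Take a point of $\partial U$ as the origin. Let $\Delta_\varepsilon$ be a disc about it, relatively compact in the disc given by Proposition \ref{Prop:ell}, and let $U_\varepsilon:=U\cap\Delta_\varepsilon$. Fix a set $\cN$ as in Definition \ref{Def:N}, starting from a K\"ahler class of volume $1$. For $t\in U_\varepsilon$, put
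$$m(t,\alpha):=\re\ell_t(\alpha),\qquad\Big\|\sum_jx_j\phi_j(t)\Big\|_t:=\Big(\sum_j|x_j|^2\Big)^{1/2}.$$
The norm $\|\cdot\|_t$ on $H^{2,0}_t$ measures the size of a holomorphic $2$-form, which could a priori be much larger than that of its class.

\begin{Lem}\label{Lem:estimates}
For $t\in U_\varepsilon$, $(t,\alpha)\in\cN$ and $\sigma\in H^{2,0}_t$, and with $\ell'_t=d\ell_t/dt$, we have
\begin{eqnarray}
|\alpha|+v(\alpha)^{1/n}&\leq&C\,m(t,\alpha),\label{eqn:est1}\\
|\ell_t'(\sigma)|&\leq&C\,\|\sigma\|_t,\label{eqn:est2}\\
v(\alpha)\,\|\sigma\|_t^2&\leq&C\,m(t,\alpha)^2\,Q_\alpha(\sigma).\label{eqn:est3}
\end{eqnarray}
\end{Lem}

\begin{pf}
The current $T$ given by Proposition \ref{Prop:N}$(iii)$ satisfies $|\alpha|+v(\alpha)^{1/n}\leq C\|T\|$. So (\ref{eqn:est1}) follows from Proposition \ref{Prop:ell}$(ii)$.

View $\phi_j|_{X_t}$ as a smooth family of closed forms on $X$. Locally it is a sum of products of two $(1,0)$-forms, so its $t$-derivative has no $(0,2)$-component. This derivative is bounded and represents $\phi_j'(t)$. By Proposition \ref{Prop:ell}$(i)$, the holomorphic functions $\ell_t(\phi_j(t))$ and $\ell_t(\phi_j'(t))$ are bounded near $0$, so they extend across $0$. Hence so does
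$$\ell_t'(\phi_j(t))=\frac{d}{dt}\big(\ell_t(\phi_j(t))\big)-\ell_t(\phi'_j(t)).$$
This proves (\ref{eqn:est2}).

For (\ref{eqn:est3}), let $\beta$ be any K\"ahler class on a modification $\mu:Z\to X_t$, and let $\omega\in\beta$ satisfy (\ref{eqn:Yau}) with the factor $1/2$. Fix a smooth family $\gamma$ of Hermitian metrics on the fibres of $\pi$, and identify $\sigma$ with its holomorphic representative. Where $\mu$ is an isomorphism, put $f:=\operatorname{tr}_\gamma\omega$. Then
$$|\sigma|_\gamma\leq f\,|\sigma|_\omega,\qquad\sigma\wedge\bar\sigma\wedge\omega^{n-2}=c_n|\sigma|^2_\omega\,\omega^n,\qquad\int f\,\nu\leq C\|\mu_\star\omega\|\leq C\,m(t,\mu_\star\beta),$$
with $c_n>0$. H\"older's inequality gives
$$\Big(\int|\sigma|_\gamma^{2/3}\,\nu\Big)^3\leq\Big(\int f\,\nu\Big)^2\int|\sigma|^2_\omega\,\nu\leq C\,m(t,\mu_\star\beta)^2\,\frac{\int_Z\beta^{n-2}\,\mu^\star(\sigma\bar\sigma)}{\int_Z\beta^n}.$$
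The left-hand side is at least $c\|\sigma\|_t^2$ by homogeneity and compactness, since the $\phi_j$ are linearly independent on every fibre over $\overline{\Delta_\varepsilon}$. The constants do not depend on $Z$ or $\beta$. Clearing the denominator and passing to nef classes, then to the closure of $\cN^\circ$, we get (\ref{eqn:est3}).
\end{pf}

For $t\in U_\varepsilon$, define
$$u(t):=\inf\bigg\{\frac{m(t,\alpha)}{v(\alpha)^{1/2n}}\ \bigg|\ (t,\alpha)\in\cN,\ v(\alpha)\geq1\bigg\}.$$
The set of competitors is non-empty by Proposition \ref{Prop:N}$(i)$. By (\ref{eqn:est1}), each of them satisfies
\begin{equation}\label{eqn:proper}
1+|\alpha|\leq C\,m(t,\alpha)\leq C'\bigg(\frac{m(t,\alpha)}{v(\alpha)^{1/2n}}\bigg)^2.
\end{equation}
Since $\cN$ is closed, the infimum is attained and $u$ is positive and lower-semicontinuous.

\begin{Prop}\label{Prop:u}
There are constants $L,c>0$ such that:

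\vspace{1ex}

\noindent$(i)$\, for every $t_1\in U_\varepsilon$, there is a smooth function $w\geq u$ near $t_1$ with
$$w(t_1)=u(t_1)\qquad\mbox{and}\qquad\frac{\partial^2w}{\partial t\,\partial\bar t}(t_1)\leq L\,u(t_1);$$

\noindent$(ii)$\, $u(t)\geq c\,|t-t'|^{-1/2n}$ for all $t\in U_\varepsilon$ and $t'\in K\cap\Delta_\varepsilon$.
\end{Prop}

\begin{pf}
$(i)$\, Let $\alpha$ realise $u(t_1)$ and put $\sigma:=\sigma_{t_1}(\alpha)$. Let $\alpha(t)$ be the transport along $[t_1,t]$ of the class $\exp(|t-t_1|^2A_{t_1})\,\alpha$. By Proposition \ref{Prop:N}, it is a competitor for $u(t)$ and
$$v(\alpha(t))=v(\alpha)+n(n-1)\,Q_\alpha(\sigma)\,|t-t_1|^2+O(|t-t_1|^4).$$
In the notation of (\ref{eqn:A}), $\alpha(t)=a(t)+|t-t_1|^2A_{t_1}\alpha+O(|t-t_1|^3)$. So at $t_1$ we have $\partial\alpha/\partial\bar t=\sigma$ and $\partial^2\alpha/\partial t\,\partial\bar t=0$. Since $\ell_t$ is holomorphic,
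$$\frac{\partial^2}{\partial t\,\partial\bar t}\,m(t,\alpha(t))\Big|_{t=t_1}=\re\ell'_{t_1}(\sigma).$$
Put $w(t):=m(t,\alpha(t))\,v(\alpha(t))^{-1/2n}$ and $x:=\|\sigma\|_{t_1}/m(t_1,\alpha)$. The first derivatives of $v(\alpha(t))$ vanish at $t_1$, so (\ref{eqn:est2}) and (\ref{eqn:est3}) give
$$\frac1{w(t_1)}\,\frac{\partial^2w}{\partial t\,\partial\bar t}(t_1)=\frac{\re\ell'_{t_1}(\sigma)}{m(t_1,\alpha)}-\frac{n-1}2\,\frac{Q_\alpha(\sigma)}{v(\alpha)}\leq Cx-cx^2\leq\frac{C^2}{4c}=:L.$$

$(ii)$\, Choose a unit vector $(x_j)$ with $\sum x_j\phi_j(t')\in\overline{F^1_{t'}}$ and put $\sigma:=\sum x_j\phi_j(t)$. Since the $\phi_j$ and $F^1$ are smooth on $\Delta$, we have $|\sigma|\leq C$ and there is $\rho\in\overline{F^1_t}$ with $|\sigma-\rho|\leq C|t-t'|$.

Let $\alpha$ realise $u(t)$. The class $\xi_{n-2}(\alpha)\,\bar\sigma$ has type $(n-2,n)$, so its product with $\rho\in H^{1,1}_t\oplus H^{0,2}_t$ vanishes. As $\xi_{n-2}$ is a fixed polynomial of degree at most $n-2$, (\ref{eqn:proper}) gives
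$$Q_\alpha(\sigma)=\int_X\xi_{n-2}(\alpha)\,(\sigma-\rho)\,\bar\sigma\leq C\,|t-t'|\,m(t,\alpha)^{n-2}.$$
Now $\|\sigma\|_t=1$ and $v(\alpha)\geq1$. From (\ref{eqn:est3}) and (\ref{eqn:proper}) we get
$1\leq C|t-t'|\,m(t,\alpha)^n\leq C'|t-t'|\,u(t)^{2n}$.
\end{pf}

\subsection{Passage to the limit}

\begin{pf}[Proof of Theorem \ref{The:boundary}]
Suppose not. We can then choose the origin in $\partial U$ and $\varepsilon>0$ such that $\partial U\cap\Delta_\varepsilon\subset K$. Let $\delta:=1/4n$, choose $0<R<\varepsilon$ with $4LR^2<\delta^2$, and put $h(t):=|t|^{-\delta}-R^{-\delta}$. For $0<|t|<R$,
$$\frac{\partial^2h}{\partial t\,\partial\bar t}=\frac{\delta^2}4\,|t|^{-\delta-2}>L\,h>0.$$
Take $\lambda>0$ so large that $u-\lambda h$ is negative somewhere on $O:=U\cap\{|t|<R\}$. By Proposition \ref{Prop:u}$(ii)$, this function tends to $+\infty$ at every point of $\partial U\cap\overline O$. This includes the origin because $\delta<1/2n$. Its lower limit on the circle $|t|=R$ is non-negative. Being lower-semicontinuous, it attains a negative minimum at some $t_1\in O$.

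Let $w$ be given by Proposition \ref{Prop:u}$(i)$. Then $w-\lambda h$ has a local minimum at $t_1$, so
$$L\,u(t_1)\geq\frac{\partial^2w}{\partial t\,\partial\bar t}(t_1)\geq\lambda\,\frac{\partial^2h}{\partial t\,\partial\bar t}(t_1)>L\,\lambda h(t_1)>L\,u(t_1),$$
a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{The:Hodge}]
Take $U=\Delta\setminus\{0\}$. Then $\partial U=\{0\}$, so $0\notin K$ by Theorem \ref{The:boundary}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{The:main}]
Take the set $\Sigma$ of section \ref{section:nef} for $U=\Delta\setminus\{0\}$, and add $0$ to it. For $t'\in\Delta$, let $a(t')$ be the transport of $\alpha_0$ along $[0,t']$. By Theorem \ref{The:Hodge}, $a$ is smooth on $\Delta$.

If $t'\neq0$, then $a(t')$ is the transport of $\alpha$ along a path from $t$ to $t'$. Since the connection is smooth at $0$, it is a limit of transports along paths that avoid $0$. Corollary \ref{Cor:transport} and Lemma \ref{Lem:compact} give $a(t')\in\cE_{t'}(\vol(\alpha))$. By Corollary \ref{Cor:usc}, $\alpha_0=a(0)\in\cE_0(\vol(\alpha))$.
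\end{pf}

\section{Deformation limits in the class $\cC$}\label{section:applications}

The three cases of Theorem \ref{The:classC} follow from one statement.

\begin{Prop}\label{Prop:propagation}
Suppose that uncountably many fibres of $\pi$ are of class $\cC$ and that Conjecture \ref{Conj:B} holds for every fibre. Then all the fibres are of class $\cC$.
\end{Prop}

\begin{pf}
Let $G$ be the set of $t$ such that $X_t$ is of {\it class} $\cC$. By Lemma \ref{Lem:local}, every point of $G\setminus\Sigma_0$ is interior to $G$. Let $U$ be a connected component of this non-empty interior. Recall that $P$ is the discrete set of points whose fibre is not sGG.

We first show that $\partial U\subset K\cup P$. Otherwise, there is a round disc $D\subset\Delta\setminus(K\cup P)$ centred at a point of $\partial U$. Given $t'\in D$, choose $t_1\in(U\cap D)\setminus\Sigma$ such that the half-open segment $[t_1,t')$ avoids $\Sigma_0$. Suppose that $[t_1,t']$ leaves $U$, for the first time at $t''$. Transport a class of positive volume from $t_1$ towards $t''$. It converges because the connection is smooth on $D$. Since $X_{t''}$ is sGG, Corollary \ref{Cor:transport} and Lemma \ref{Lem:compact} show that the limit has positive volume. So $t''\in G$ by hypothesis. As $t''\in\partial U$ is not interior to $G$, it lies in $\Sigma_0$, which forces $t''=t'$. In all cases $t'\in G$. Thus $D\subset G$, hence $D\subset U$, a contradiction.

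By Theorem \ref{The:boundary}, $\partial U\cap P$ is therefore dense in $\partial U$. Since $P$ is closed, $\partial U\subset P$. Since $\Delta\setminus P$ is connected, it is contained in $U$. At each point of $P$, we conclude by Theorem \ref{The:main} and the hypothesis.
\end{pf}

\begin{pf}[Proof of Theorem \ref{The:classC}]
Case $(iii)$ is Proposition \ref{Prop:propagation}. In the other two cases, we have to show that a fibre $Y$ carrying a closed positive $(1,1)$-current $T$ with $\int T_{ac}^n>0$ is of {\it class} $\cC$.

\vspace{1ex}

$(ii)$\, By [BGL24, Theorems B and C], a compact manifold with the bounded mass property is of {\it class} $\cC$ if it carries a closed positive $(1,1)$-current whose non-pluripolar Monge-Amp\`ere measure $\langle T^n\rangle$ is non-zero. Now $\langle T^n\rangle\geq T_{ac}^n$. For bounded local potentials, this follows from regularisation by convolution and Fatou's lemma. The general case follows by truncating the potentials.

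\vspace{1ex}

$(i)$\, We first check, along the lines of [Rao24], that every fibre has algebraic dimension at least $n-1$. Barlet [Bar15] proved that if the irreducible components of the space of relative divisors are proper over $\Delta$, then the algebraic dimension of $X_t$ takes its minimal value outside a countable set. So it suffices to prove this properness.

Let $S$ be such a component and let $a\in H_\R$ be the class of its divisors. If $S$ lies over a single point, it is compact by [Fuj82]. Otherwise its image is open. By Lemma \ref{Lem:compact} and Bishop's theorem, $S$ is proper over $\Delta\setminus P$, so its image contains $\Delta\setminus P$. Near a point of $P$, the meromorphic function $\ell_t(a)$ of Proposition \ref{Prop:ell} thus has positive real part, so it has no pole. The volumes of the divisors in $S$ are therefore bounded there, and $S$ is proper over $\Delta$.

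If $Y$ has algebraic dimension $n$, it is Moishezon. If it has algebraic dimension $n-1$, its algebraic reduction is an elliptic fibration [Uen75, \S12]. After flattening and desingularising, we get a modification $Y'$ of $Y$ and a locally projective elliptic fibration $f:Y'\to W$ onto a projective manifold, smooth outside a normal crossing divisor of $W$. Nakayama's extension of Miyaoka's theorem on elliptic surfaces [Nak02, \S7.4] states that such a $Y'$ is bimeromorphic to a compact K\"ahler manifold if and only if $f^\star:H^{2n-2}(W,\C)\to H^{2n-2}(Y',\C)$ is injective.

Let $T'$ be the pullback of $T$ to $Y'$ and let $\omega_W$ be a K\"ahler form on $W$. Since $T'_{ac}$ is positive definite on a set of positive measure, $\int_{Y'}T'\wedge f^\star\omega_W^{n-1}>0$. So $f^\star\omega_W^{n-1}$ is not exact, and $f^\star$ is injective.
\end{pf}

\begin{pf}[Proof of Corollary \ref{Cor:tamed}]
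Let $\Phi$ tame a fibre $Y$ and put $\gamma:=\Phi^{1,1}$. If $\gamma+i\partial\bar\partial\varphi>0$, then (\ref{eqn:tame}) applied to $\Phi+i\partial\bar\partial\varphi$ gives
$$\int_Y(\gamma+i\partial\bar\partial\varphi)^n\leq\int_Y\Phi^n.$$
So $Y$ has the bounded mass property. In both situations of the corollary, Theorem \ref{The:classC}$(ii)$ shows that $Y$ is of {\it class} $\cC$. Moreover, $d\Phi=0$ implies $\partial\bar\partial\gamma=0$. By Chiose's theorem [Chi14], a {\it class} $\cC$ manifold carrying a $\partial\bar\partial$-closed Hermitian metric is K\"ahler. Conversely, a K\"ahler form is a taming form.
\end{pf}

\vspace{2ex}

\noindent{\bf References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Bar75]\, D. Barlet --- {\it Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie} --- LNM {\bf 482}, Springer (1975), 1-158.

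[Bar15]\, D. Barlet --- {\it Two Semi-continuity Results for the Algebraic Dimension of Compact Complex Manifolds} --- J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 39-54.

[BGL24]\, S. Boucksom, V. Guedj, C. H. Lu --- {\it Volumes of Bott-Chern Classes} --- arXiv:2406.01090.

[Bou02]\, S. Boucksom --- {\it On the Volume of a Line Bundle} --- Internat. J. Math. {\bf 13} (2002), 1043-1063.

[Chi14]\, I. Chiose --- {\it Obstructions to the Existence of K\"ahler Structures on Compact Complex Manifolds} --- Proc. Amer. Math. Soc. {\bf 142} (2014), 3561-3568.

[DP04]\, J.-P. Demailly, M. P\u aun --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247-1274.

[Fuj78]\, A. Fujiki --- {\it Closedness of the Douady Spaces of Compact K\"ahler Spaces} --- Publ. RIMS {\bf 14} (1978), 1-52.

[Fuj79]\, A. Fujiki --- {\it Countability of the Douady Space of a Complex Space} --- Japan. J. Math. {\bf 5} (1979), 431-447.

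[Fuj82]\, A. Fujiki --- {\it Projectivity of the Space of Divisors on a Normal Compact Complex Space} --- Publ. RIMS {\bf 18} (1982), 1163-1173.

[Hir75]\, H. Hironaka --- {\it Flattening Theorem in Complex-Analytic Geometry} --- Amer. J. Math. {\bf 97} (1975), 503-547.

[Li24]\, M.-L. Li --- {\it Holomorphic Limits of K\"ahler Manifolds} --- arXiv:2409.19957.

[Li26]\, M.-L. Li --- {\it Smooth Limits of Compact K\"ahler Manifolds with Vanishing First Chern Class, I} --- arXiv:2611.11925.

[LS26]\, K. Liu, Y. Shen --- {\it Families of Compact Complex Manifolds with a K\"ahler Fibre} --- arXiv:2612.03350.

[Nak02]\, N. Nakayama --- {\it Global Structure of an Elliptic Fibration} --- Publ. RIMS {\bf 38} (2002), 451-649.

[Pop13]\, D. Popovici --- {\it Deformation Limits of Projective Manifolds: Hodge Numbers and Strongly Gauduchon Metrics} --- Invent. Math. {\bf 194} (2013), 515-534.

[Pop19]\, D. Popovici --- {\it Adiabatic Limit and Deformations of Complex Structures} --- arXiv:1901.04087.

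[PU18]\, D. Popovici, L. Ugarte --- {\it Compact Complex Manifolds with Small Gauduchon Cone} --- Proc. London Math. Soc. {\bf 116} (2018), 1161-1186; statements are numbered as in arXiv:1407.5070.

[Rao24]\, S. Rao --- {\it Upper Semicontinuity of Algebraic Dimension} --- arXiv:2407.02022.

[Uen75]\, K. Ueno --- {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces} --- LNM {\bf 439}, Springer (1975).

[XZ26]\, M. Xia, K. Zhang --- {\it A Counterexample to the Bounded Mass Property} --- arXiv:2608.21053.

[Yau78]\, S.-T. Yau --- {\it On the Ricci Curvature of a Compact K\"ahler Manifold and the Complex Monge-Amp\`ere Equation, I} --- Comm. Pure Appl. Math. {\bf 31} (1978), 339-411.

}
\end{document}
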